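\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Consistency of the infinite relational model]{An exact condition for consistency of the infinite relational model for the number of communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite relational model (IRM) is a stochastic block model with a Chinese restaurant process prior, and it is widely used to infer how many communities a network has. Since Dirichlet process mixtures are inconsistent for the number of components, the IRM has been suspected of the same failure. We determine when it fails. For data from a block model with $n$ vertices, $k$ communities, and degrees of order $d\gg\log n$, we show that the posterior probability of the true partition is $\exp(-(1+o(1))\lambda_n+o(1))$ for an explicit $\lambda_n$. When $\lambda_n$ converges, the number of spurious blocks has a Poisson limit. With any fixed beta prior on the edge probabilities, the IRM turns out to be consistent. If that prior is scaled to match the density of the network, the IRM is consistent if and only if $d/(\log n)^{1+2/k}\to\infty$. Further, the block model with a Poisson prior on the number of communities is consistent in both cases.
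\end{abstract}

\maketitle

\section{Introduction}

When the number of communities in a network is given, Bayesian stochastic block models are known to recover the true partition under mild conditions \cite{PV,ZG}. In practice, however, this number has to be inferred as well. A popular way to do so is the infinite relational model (IRM) \cite{Kemp,SM}, which puts a Chinese restaurant process (CRP) prior on the partition and independent beta priors on the edge probabilities.

There is reason to distrust this procedure. Miller and Harrison \cite{MH13,MH14} proved that in a mixture model the CRP creates extra clusters, so that the posterior on the number of clusters is inconsistent. Geng, Bhattacharya and Pati \cite{GBP} give this as their reason for abandoning the CRP in network models. Yet a vertex, unlike an observation from a mixture, can carry more and more information as $n$ grows. To our knowledge it has not been known whether the IRM is consistent.

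In this paper, we give a necessary and sufficient condition for its consistency, for block models whose degrees grow faster than $\log n$. (Degrees of order at least $\log n$ are needed for any method to recover the partition.) With a fixed beta prior, the posterior concentrates on the true partition. With a prior centered at the density of the network, in the spirit of \cite{NR,Pei}, this is so only when the degrees grow faster than $(\log n)^{1+2/k}$. At that scale the number of spurious blocks has a Poisson limit, and below it we find the rate at which their number diverges. Degrees of order $\log n$ or less are not treated here, apart from one example.

Earlier results on the posterior with an unknown number of communities restrict either the data or the prior. Geng et al.\ \cite{GBP} use a prior on the number of communities, and obtain consistency for homogeneous models with at most three communities. Jiang and Tokdar \cite{JT} allow more communities, but build diagonal dominance into the prior. They leave open whether the usual conjugate model \cite{McD,GBP} recovers the number of communities and the memberships in general; we show that it does. Papamichalis and Ruane \cite{PR} prove concentration for dense graphs, with the partition prior truncated at a fixed number of blocks. A penalized marginal likelihood estimates the number of communities whenever the degrees diverge \cite{CL}, but this does not describe the posterior, which has no added penalty.

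Our starting point is the key idea of \cite{MH13}: the posterior odds for one more cluster form a harmonic sum, over the size of that cluster, of U-statistics built from likelihood ratios. In a network, such a U-statistic measures the prior probability that a planted block of that size would go unnoticed. This brings in the detection boundary for sparse mixtures of Ingster \cite{Ing} and Donoho and Jin \cite{DJ}. We adapt their tail-count tests and truncated second moments, which were applied to vertex degrees in \cite{MMS}. Bounding posterior odds in expectation is also the approach of \cite{ALRZ} for mixtures.

Section \ref{s:setup} defines the model, and Section \ref{s:example} shows the mechanism in a simple case. Section \ref{s:main} gives the main theorem, which rests on three estimates proved in Sections \ref{s:merge}--\ref{s:lower}. Section \ref{s:mfm} treats priors on the number of communities.

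\section{Setup}\label{s:setup}

\subsection{Infinite relational model}
Let $A$ be the adjacency matrix of a simple graph on $\{1,\dots,n\}$. For a partition $z$ of the vertices into $T=t$ blocks of sizes $n_1,\dots,n_t$, let $z_i$ be the block containing $i$. The IRM is the hierarchical model
\begin{align}
&p(z)=\frac{\alpha^t}{\alpha^{(n)}}\prod_{a=1}^t(n_a-1)!,\label{crp}\\
&Q_{aa'}=Q_{a'a}\sim\mathrm{Beta}(\beta,b)\quad\text{independently for }a\le a',\notag\\
&A_{ii'}\sim\mathrm{Bernoulli}(Q_{z_iz_{i'}})\quad\text{independently for }i<i',\notag
\end{align}
where $\alpha^{(n)}=\alpha(\alpha+1)\cdots(\alpha+n-1)$. The constants $\alpha,\beta>0$ are fixed, while $b$ may depend on $n$. We write $p(\cdot)$ for probabilities under this model, $p_z(\cdot)$ for probabilities given $z$, and $P_{z,Q}$ for the law of $A$ given $z$ and $Q$.

\subsection{The data and the edge prior}
Fix $k\ge1$, a probability vector $\pi$ with $k$ positive entries, and a symmetric $k\times k$ matrix $B$ with entries in $(0,1)$ and distinct rows. Under the true distribution $\P$, the labels $Z_1,\dots,Z_n$ are i.i.d.\ from $\pi$, and given the labels, edges are independent with probabilities $\rho B_{Z_iZ_{i'}}$. Here $\rho=\rho_n\in(0,1]$. We also write $Z$ for the true partition. Its parts are called \emph{communities}, and the parts of $z$ are called \emph{blocks}.

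Put $d=n\rho$ and $L=\log n$. Except in Section \ref{s:example}, we assume that
\begin{equation}\label{ass}
d/L\to\infty\qquad\text{and}\qquad b_0\le b\le b_1/\rho
\end{equation}
for constants $b_0,b_1>0$. This includes every fixed beta prior. It also includes the \emph{density-matched} priors, for which $b\asymp1/\rho$.

Constants $c,C>0$ may change from line to line, and $x\lesssim y$ means $x\le L^Cy$ for large $n$. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$; by \eqref{ass}, $e^{-cd}$ is negligible. An event holds \emph{w.h.p.} if its $\P$-probability tends to $1$.

Let $g$ be the $\mathrm{Beta}(\beta,b)$ density, $g_{uv}=g(\rho B_{uv})$, and $\beta'=\min(\beta,b_0,1)$. We use three properties of $g$.
\begin{enumerate}
\item[(B1)] $\rho g_{uv}\asymp(b\rho)^\beta$, and $g(q)\sim g_{uv}$ whenever $q\sim\rho B_{uv}$.
\item[(B2)] An interval of length $\ell$ has prior probability at most $C(b\ell)^{\beta'}$.
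\item[(B3)] If $N\asymp n^2$ and $x/N\sim\rho B_{uv}$, then $\int\binom Nxq^x(1-q)^{N-x}g(q)\,dq\sim g_{uv}/N$.
\end{enumerate}
The first two follow from the formula for $g$, whose normalizing factor is of order $b^\beta$. For the third, express the integral through gamma functions, and use $\Gamma(y+h)/\Gamma(y+1)\sim y^{h-1}$ for $1+h^2=o(y)$. This applies because $x\to\infty$ and $b^2=o(n^2)$.

We also need concentration for sums $\sum_iY_i$ in which $Y_i$ is a function of the edges at vertex $i$. Under $P_{z,Q}$, each independent edge variable affects at most two terms. Finner's inequality \cite{Fin} therefore gives
\begin{equation}\label{finner}
\E e^{y\sum_iY_i}\le\prod_i\big(\E e^{2yY_i}\big)^{1/2}\qquad(y\in\R).
\end{equation}
Thus, as in \cite{GLSS}, the Hoeffding and Bernstein bounds hold for such sums with their exponents halved.

\subsection{Splitting the communities}
Let $N_u$ be the size of community $u$. For $u\le v$, let $N_{uv}$ and $e_{uv}$ be the numbers of vertex pairs and of edges between communities $u$ and $v$. Write $e=(e_{uv})$ and $D=k(k+1)/2$. Call $(Z,e)$ \emph{typical} if
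\[
|N_u-n\pi_u|\le n^{2/3}\quad\text{and}\quad|e_{uv}-\rho B_{uv}N_{uv}|\le L\sqrt{nd}\quad\text{for all }u,v.
\]
This holds w.h.p. For typical $(Z,e)$, (B1) and (B3) give a constant $C_1$ with
\begin{equation}\label{pe}
p_Z(e)\sim\prod_{u\le v}\frac{g_{uv}}{N_{uv}},\qquad p_Z(e)\ge n^{-C_1}.
\end{equation}

Write $z\preceq Z$ if every block of $z$ lies inside a community. Our main object is
\[
R(\alpha)=\sum_{z\preceq Z}\frac{p(z)\,p_z(A)}{p(Z)\,p_Z(A)}=\frac{p(z\preceq Z\mid A)}{p(z=Z\mid A)}.
\]
For $z\preceq Z$, the largest block $a_u$ in community $u$ is its \emph{leader}, with ties broken by a fixed rule. The other blocks are \emph{extra}. Suppose there are $j$ extra blocks, and the $c$th lies in community $u_c$ and has size $s_c$. Counting the ways to place these blocks, we get from \eqref{crp} that for any $f\ge0$,
\begin{equation}\label{harm}
\sum_{z\preceq Z}\frac{p(z)}{p(Z)}f(z)=\sum_{j\ge0}\frac{\alpha^j}{j!}\sum_{(u_c,s_c)_{c\le j}}\Big(\prod_{u=1}^k\frac{N_u}{n_{a_u}}\Big)\Big(\prod_{c=1}^j\frac1{s_c}\Big)\bar f.
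\end{equation}
Here $\bar f$ is the average of $f$ over all placements, where a placement counts as zero if what remains of some community is not its leader. Since \eqref{crp} sums to one,
\begin{equation}\label{total}
\sum_{z\preceq Z}\frac{p(z)}{p(Z)}=\prod_u\frac{\alpha^{(N_u)}}{\alpha\,(N_u-1)!}=O(n^{k\alpha}).
\end{equation}

Finally, given $Z$ and $e$, the graph is uniform among those with edge counts $e$, under both $\P$ and $p_Z$. For a set $\Cc$ of pairs $(Q,A)$, let $p_z(\Cc,A)$ be the probability that the pair lies in $\Cc$ and the graph equals $A$, and define $p_z(\Cc,e)$ in the same way. Then
\begin{equation}\label{mean}
\E\Big[\frac{p_z(\Cc,A)}{p_Z(A)}\,\Big|\,Z,e\Big]=\frac{p_z(\Cc,e)}{p_Z(e)}.
\end{equation}
Equations \eqref{harm} and \eqref{mean} are the network versions of the harmonic sum and the mean-one identity in \cite{MH13}.

\section{A first example}\label{s:example}

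In this section, we show that at bounded degree the argument of \cite{MH13} carries over almost directly, provided the edge prior is matched to the density.

\begin{proposition}
Let $A$ be an Erd\H os--R\'enyi graph with edge probability $d/n$, where $d>0$ is fixed. Under the IRM with $\beta=1$ and $b=n$, we have $p(T=1\mid A)\to0$ in probability.
\end{proposition}

\begin{proof}
Let $h_S$ be the marginal likelihood of the partition $\{S,S^c\}$ divided by that of the one-block partition. Let $U_s$ be the average of $h_S$ over $|S|=s$. By \eqref{harm}, for fixed $K$ and $n>2K$,
\[
\frac{p(T=2\mid A)}{p(T=1\mid A)}\ge\alpha\sum_{s=1}^K\frac{U_s}{s}.
\]
Fix $s$ and $x$, and suppose $S$ contains no edge and has $x$ edges leaving it. Then $h_S$ is a product of three factors. The pairs inside $S$ contribute $1-o(1)$. The pairs leaving $S$ contribute the beta integral $(1+o(1))\,x!\,n^{-x}(1+s)^{-x-1}$. The third factor is the mean of $Q^{-x}(1-Q)^{-(1+o(1))sn}$ under the one-block posterior. Under that posterior $nQ\to d$, so this factor is at least $(1-o_P(1))(n/d)^xe^{sd}$.

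The empirical degree distribution converges to $\mathrm{Poisson}(d)$, and a vanishing fraction of $s$-sets contain an edge. So the fraction of $s$-sets of the above kind tends to $e^{-sd}(sd)^x/x!$. Hence, for each fixed $J$,
\[
U_s\ge\sum_{x=0}^J\frac{s^x}{(1+s)^{x+1}}-o_P(1),
\]
and the sum tends to $1$ as $J\to\infty$. The odds are thus at least $\alpha\sum_{s\le K}1/s-o_P(1)$ for every $K$.
\end{proof}

\section{Exact condition for consistency}\label{s:main}

As the degrees grow, only blocks whose edge probabilities are close to those of a community can stay hidden, and the harmonic sum has to compete with the small prior probability of this. Define
\[
\phi(r)=\begin{cases}\frac12-r^2&0\le r\le\frac12,\\(1-r)^2&\frac12\le r\le1,\\0&r\ge1,\end{cases}
\qquad
c_k=\int_{\R^k}\phi(|\xi|)\,d\xi,\qquad
\sigma_{uv}=\sqrt{\frac{\rho B_{uv}}{n\pi_v}}.
\]
The function $\phi$ is the detection boundary of \cite{Ing,DJ}. Put
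\begin{equation}\label{lambda}
\lambda_n=\alpha\,c_k\,L\,(2L)^{k/2}\sum_{u=1}^k\prod_{v=1}^kg_{uv}\sigma_{uv}.
\end{equation}
By (B1), $\lambda_n\asymp(b\rho)^{\beta k}L^{1+k/2}d^{-k/2}$. In particular, $\lambda_n=o(L)$.

\begin{theorem}\label{main}
Under \eqref{ass},
\[
-\log p(z=Z\mid A)=(1+o_P(1))\lambda_n+o_P(1).
\]
Moreover, the following hold in probability.
\begin{enumerate}
\item[(i)] If $\lambda_n\to\lambda<\infty$, the posterior distribution of $T-k$ converges in total variation to $\mathrm{Poisson}(\lambda)$.
\item[(ii)] If $\lambda_n\to\infty$, the posterior distribution of $(T-k)/\lambda_n$ converges weakly to the point mass at $1$.
\end{enumerate}
Consequently, $p(T=k\mid A)\to1$ in probability if and only if $\lambda_n\to0$, and in that case $p(z=Z\mid A)\to1$ as well.
\end{theorem}

For a fixed beta prior, $\rho^\beta d^{-1/2}$ is at most a negative power of $n$, so $\lambda_n\to0$ and the IRM is consistent. For a density-matched prior, $\lambda_n\to0$ exactly when $d/(\log n)^{1+2/k}\to\infty$. For example, take an Erd\H os--R\'enyi graph with edge probability $q\to0$, and the prior $\mathrm{Beta}(1,1/q)$. Since $c_1=1/2$,
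\[
\lambda_n\sim\frac{\alpha(\log n)^{3/2}}{\exp(1)\sqrt{2nq}}.
\]

\begin{proof}
We use three estimates, proved in Propositions \ref{merge}, \ref{upper} and \ref{lower}. For every $\alpha>0$ and every small $\eps>0$, with $C$ independent of $\eps$:
\begin{enumerate}
\item[(a)] $p(z\preceq Z\mid A)\to1$ in probability;
\item[(b)] $\E[R(\alpha)\one_\Ac]\le(1+o(1))e^{(1+C\eps)\lambda_n}$ for an event $\Ac$ that holds w.h.p.;
\item[(c)] $R(\alpha)\ge(1-C\eps)e^{(1-C\eps)\lambda_n}$ w.h.p.
\end{enumerate}
Passing to subsequences, we may assume $\lambda_n\to\lambda\in[0,\infty]$. If $\lambda=\infty$, then (b), (c) and Markov's inequality give $\log R(\alpha)/\lambda_n\to1$ in probability. If $\lambda<\infty$, then (c) gives $R(\alpha)\ge e^\lambda-o_P(1)$. By (b), the limit superior of $\E[(R(\alpha)-e^\lambda)_+\one_\Ac]$ is then $O(\eps)$, so $R(\alpha)\to e^\lambda$ in probability. Together with (a), this proves the first claim.

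Next, $p(z)/p(Z)$ depends on $\alpha$ only through $\alpha^{T-k}$, and $\lambda_n$ is linear in $\alpha$. So for each $x>0$, the posterior mean of $x^{T-k}$ given $z\preceq Z$ is
\[
\frac{R(x\alpha)}{R(\alpha)}=\exp\big((x-1)\lambda_n+o_P(\lambda_n)+o_P(1)\big).
\]
In view of (a), claim (i) follows from the continuity theorem for generating functions. Claim (ii) follows from Chernoff's bound with $x=1\pm\delta$ for small $\delta$. The last statement follows by taking subsequences.
\end{proof}

\section{Communities are not merged}\label{s:merge}

In this section, we show that no block contains vertices from two communities. We allow any partition prior such that
\begin{equation}\label{priorlow}
p(y)\ge n^{-C}\,\frac{n_1!\cdots n_k!}{n!}
\end{equation}
for all partitions $y$ into $k$ blocks, of sizes $n_1,\dots,n_k$. The CRP has this property. The proof uses the standard fact that an event of negligible probability under the model has small posterior probability, as long as the marginal likelihood is not too small (see \cite{GV}).

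\begin{proposition}\label{merge}
Under \eqref{ass} and \eqref{priorlow}, $p(z\preceq Z\mid A)\to1$ in probability.
\end{proposition}

\begin{proof}
Let $y$ be a labeling that is typical together with its edge counts $e$ in $A$. A multinomial probability is at most $1$, so \eqref{priorlow} gives $p(y)\ge n^{-C}\P(Z=y)$. By \eqref{pe},
\[
\frac{p_y(A)}{\P(A\mid Z=y)}=\frac{p_y(e)}{\P(e\mid Z=y)}\ge n^{-C_1}.
\]
Summing over such $y$, we get $p(A)\ge n^{-C}\P(A)\,\P(\text{typical}\mid A)/k!$. Hence, with a larger $C$,
\begin{equation}\label{evid}
p(A)\ge n^{-C}\P(A)\quad\text{w.h.p.}
\end{equation}

Divide the vertices into three fixed sets $V_1,V_2,V_3$ of nearly equal size. Abbe and Sandon \cite{AS} proved that if $B$ has distinct rows and $\rho=C(\log n)/n$ with $C$ large enough, then the partition can be recovered exactly w.h.p. By deleting edges at random, the same holds under \eqref{ass}. So there is an estimator, based only on the graph inside $V_l$, that splits $V_l$ into $k$ classes and is w.h.p.\ exactly right. We may take it to be deterministic.

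For $i\notin V_l$, let $X_i^l\in\R^k$ count the neighbors of $i$ in these classes. Since $B$ has distinct rows, Bernstein's inequality gives a constant $c_0>0$ such that w.h.p.\ all degrees are at most $2d$, and
\[
\|X_i^l-X_{i'}^l\|_\infty\ge c_0d\quad\text{whenever }i,i'\notin V_l\text{ and }Z_i\ne Z_{i'}.
\]
Any two vertices lie outside some $V_l$. So w.h.p., $z\not\preceq Z$ implies the following event $\Cc$, which depends only on $(z,A)$: all degrees are at most $2d$, and $\|X_i^l-X_{i'}^l\|_\infty\ge c_0d$ for some $l$ and some $i,i'\notin V_l$ in the same block of $z$.

Under any $P_{z,Q}$, given the graph inside $V_l$, these two vectors have the same distribution. Each coordinate is a sum of independent Bernoulli variables. If its mean exceeds $4d$, it is at most $2d$ with probability at most $e^{-cd}$. Otherwise, it deviates from its mean by $c_0d/2$ with probability at most $2e^{-cd}$. Thus $p(\Cc)$ is negligible. The expectation of $p(\Cc\mid A)$ on the event \eqref{evid} is at most $n^Cp(\Cc)$, which tends to $0$.
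\end{proof}

\section{Upper bound on the odds}\label{s:upper}

In this section and the next, we distinguish two cases. Let $\zeta=(b\rho\sqrt{L/d})^{\beta'}$, which tends to $0$. Call the prior \emph{diffuse} if $\zeta\le L^{-2}$, and \emph{tight} otherwise. In the diffuse case, $\lambda_n=O(L\zeta^k)=o(1)$. In the tight case, $d\lesssim1$ and $1/b\lesssim1/n$. So in the tight case, outside a set of negligible prior probability,
\begin{equation}\label{small}
\max_{a,a'}Q_{aa'}\le L^2/b\lesssim1/n.
\end{equation}

For an extra block $c$ in community $u$, define its \emph{shift} $\xi\in\R^k$ by
\[
Q_{ca_v}=\rho B_{uv}+\sqrt{2L}\,\sigma_{uv}\,\xi_v.
\]
The shifts of different blocks are independent under the prior. Since $\sqrt L\,\sigma_{uv}=o(\rho)$, (B1) shows that on bounded sets the prior density of $\xi$ is
\begin{equation}\label{dens}
(1+o(1))(2L)^{k/2}\prod_vg_{uv}\sigma_{uv}.
\end{equation}
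We will see that the block can stay hidden when its size is below $n^{\phi(|\xi|)}$, and not when it is above. This explains \eqref{lambda}.

\begin{proposition}\label{upper}
Let $0<\eps<1/20$. There is an event $\Ac$ that holds w.h.p.\ and satisfies
\[
\E[R(\alpha)\one_\Ac]\le(1+o(1))e^{(1+C\eps)\lambda_n},
\]
where $C$ does not depend on $\eps$. The partitions that have more than $L^2$ blocks, or an extra block of size above $n^{1/2+\eps}$, contribute $o(1)$ to this expectation.
\end{proposition}

\begin{proof}
Let $X_{iv}$ be the number of neighbors of $i$ in community $v$. Put $X_i=\sum_vX_{iv}$, $m_{uv}=\rho N_vB_{uv}$ and $m_u=\sum_vm_{uv}$. Let $\Ac$ be the event that $(Z,e)$ is typical and the following hold.
\begin{enumerate}
\item[(A1)] $|X_{iv}-m_{Z_iv}|\le3\sqrt{dL}$ for all $i,v$.
\item[(A2)] $\big|\sum_{i\in S,\,i'\in S'}A_{ii'}-\rho B_{uv}|S||S'|\big|\le nd^{2/3}$ for all $u,v$ and all subsets $S,S'$ of communities $u,v$ respectively.
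\item[(A3)] $O:=d^{-2}\sum_i\big[(X_i-m_{Z_i})^2-X_i\big]\le L\sqrt n$.
\end{enumerate}
In the tight case, a further condition (A4) is added in Step 4. Conditions (A1) and (A2) hold w.h.p.\ by Bernstein's inequality and a union bound. We check (A3) in Step 2. From now on we condition on a typical $(Z,e)$, and all bounds are uniform in it.

\emph{Step 1: What may be discarded.} By \eqref{mean},
\begin{equation}\label{goal}
\E[R(\alpha)\one_\Ac\mid Z,e]=\sum_{z\preceq Z}\frac{p(z)}{p(Z)}\,\frac{p_z(\Ac,e)}{p_Z(e)}.
\end{equation}
Put $C_0=C_1+k\alpha+1$. By \eqref{pe} and \eqref{total}, we may discard all pairs $(z,Q)$ with $P_{z,Q}(\Ac)\le n^{-C_0}$, at a total cost of $o(1)$. The same goes for sets of $Q$ with negligible prior probability. We may also discard all $z$ with more than $L^2$ blocks: by \eqref{total} with $2\alpha$ in place of $\alpha$, their total weight is $O(2^{-L^2}n^{2k\alpha})$.

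\emph{Step 2: Restrictions on the rows of $Q$.} For a block $a$ in community $u$, let $M_{av}=\sum n_{a'}Q_{aa'}$, where the sum is over the blocks $a'$ in community $v$. For $i$ in block $a$, the mean of $X_{iv}$ is within $1$ of $M_{av}$. By (A1) and Bernstein's inequality, there is a constant $r_0$, independent of $\eps$, such that we may assume
\begin{equation}\label{row}
|M_{av}-m_{uv}|\le r_0\sqrt{dL}\quad\text{for all }a,v.
\end{equation}
(If the mean exceeds $3d$, use the lower tail bound $e^{-cd}$ instead.) In particular, $\sum_vM_{av}\le2d$.

Under $P_{z,Q}$, the mean of $O$ is
\[
d^{-2}\sum_i(\E X_i-m_{Z_i})^2-d^{-2}\sum_{i\ne i'}Q_{z_iz_{i'}}^2.
\]
The subtracted term is at most $d^{-2}\sum_{a,a'}(n_aQ_{aa'})(n_{a'}Q_{aa'})\le4L^4$. Truncating the degrees at $4d$ has a negligible effect, and makes the terms of $O$ bounded. So by \eqref{finner}, $O$ is within $L\sqrt n/2$ of its mean except with negligible probability.

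Taking $z=Z$ and $Q=\rho B$, we see that (A3) holds w.h.p. For general $(z,Q)$, call a block \emph{large} if its size exceeds $n^{1/2+\eps}$. We may assume that
\begin{equation}\label{large}
\Big|\sum_vM_{av}-m_u\Big|\le d\,n^{-\eps/3}\quad\text{for every large block $a$ in community }u.
\end{equation}
Indeed, a large block has $Q_{aa}\le2dn^{-1/2}$, so a violation makes the mean of $O$ at least $cn^{1/2+\eps/3}$.

\emph{Step 3: Large extra blocks.} Suppose that every leader has size at least $cn$, and let $N^\circ_{uv}$ be the number of pairs between the leaders $a_u$ and $a_v$. Let $\Qc$ be a set of matrices defined by restrictions on the rows of the extra blocks. We claim that
\begin{equation}\label{occam}
\frac{p_z(Q\in\Qc,\Ac,e)}{p_Z(e)}\le(1+o(1))\,p_z(\Qc)\prod_{u\le v}\frac{N_{uv}}{N_{uv}^\circ}.
\end{equation}
To see this, condition on the rows of the extra blocks and on all edges that touch those blocks. The $D$ edge counts between leaders remain independent beta-binomial variables, and $e$ prescribes their values. By (A2), these values must be $(1+o(1))\rho B_{uv}N^\circ_{uv}$. Now (B3) and \eqref{pe} give \eqref{occam}.

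Let $\nu$ be the number of large extra blocks. Take $\Qc$ to be given by \eqref{row} with $v=1$ and by \eqref{large}, for the extra blocks only. Condition on all entries of $Q$ except the entries $Q_{ca_1}$, with $c$ extra. The restriction for block $c$ then confines $Q_{ca_1}$ to an interval, and these events are independent. Since $n_{a_1}\ge N_1/L^2$, (B2) shows that for a large block this interval has probability at most $n^{-\delta}$, where $\delta=\eps\beta'/4$.

Let $\nu_0$ be a constant. If $\nu\le\nu_0$, then every leader has size at least $cn$, because the blocks that are not large contain only $o(n)$ vertices. So \eqref{occam} applies, and by (B2) the interval for each remaining extra block has probability at most $C\zeta$. Write $H=\alpha k(1+L)$. Summing over communities and sizes in \eqref{harm}, we find that the partitions with $1\le\nu\le\nu_0$ contribute at most
\[
C\sum_{\nu=1}^{\nu_0}\frac{(Hn^{-\delta})^\nu}{\nu!}\,e^{CH\zeta}=n^{-\delta+o(1)}
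\]
to \eqref{goal}. If $\nu>\nu_0$, we use $p_Z(e)\ge n^{-C_1}$ in place of \eqref{occam}, together with $N_u/n_{a_u}\le L^2$. These partitions contribute at most
\[
n^{C_1}L^{2k}e^H\sum_{\nu>\nu_0}\frac{(Hn^{-\delta})^\nu}{\nu!},
\]
which is $o(1)$ when $\nu_0$ is large enough. This proves the last sentence of the proposition.

It remains to treat $\nu=0$. Then the extra blocks contain $\lesssim n^{1/2+\eps}$ vertices, so the products of size ratios in \eqref{harm} and \eqref{occam} are $1+o(1)$. In the diffuse case, the contribution is at most $(1+o(1))e^{CH\zeta}=1+o(1)$, and we are done.

\emph{Step 4: Small extra blocks in the tight case.} We may assume \eqref{small}. Then \eqref{row} implies that every shift satisfies $|\xi|\le r_1$, for a constant $r_1$ independent of $\eps$. Under $P_{z,Q}$, the count between communities $u$ and $v$ has variance $\lesssim n$, and its mean differs from $N_{uv}Q_{a_ua_v}$ by $\lesssim n^{1/2+\eps}$. Since $\Ac$ requires typical counts, we may also assume
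\begin{equation}\label{lead}
|Q_{a_ua_v}-\rho B_{uv}|\le n^{-3/2+2\eps}\quad\text{for all }u,v.
\end{equation}

For $i$ in community $u$, define $W_i\in\R^k$ by $W_{iv}=(X_{iv}-m_{uv})/\sqrt{2Lm_{uv}}$. Let $\theta$ range over a finite $(\eps/r_1)$-net of the unit sphere, and $x$ over a finite $\eps$-net of $[0,1]$. Let $q_{u\theta x}$ be the probability that $\langle\theta,W_i\rangle\ge x$ when the $X_{iv}$ are independent $\mathrm{Poisson}(m_{uv})$ variables. Put $\Delta_x=n^{(1-x^2)/2+5\eps}$. The last condition in $\Ac$ is:
\begin{enumerate}
\item[(A4)] $\#\{i:Z_i=u,\ \langle\theta,W_i\rangle\ge x\}\le N_uq_{u\theta x}+\Delta_x$ for all $u,\theta,x$.
\end{enumerate}

If $i$ lies in an extra block with shift $\xi$, then for fixed $y$,
\[
\log\E e^{Ly\langle\theta,W_i\rangle}=L\big(y\langle\theta,\xi\rangle+y^2/4+o(1)\big),
\]
because the terms beyond second order are $O(L^{3/2}d^{-1/2})=o(L)$. The G\"artner--Ellis theorem \cite{DZ}, applied along subsequences on which $\xi$ converges, gives uniformly in $|\xi|\le r_1$ that
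\begin{equation}\label{mdp}
P_{z,Q}(\langle\theta,W_i\rangle\ge x)=n^{-(x-\langle\theta,\xi\rangle)_+^2+o(1)}.
\end{equation}
In the same way, $q_{u\theta x}=n^{-x^2+o(1)}$.

Now let $i$ lie in the leader $a_u$. By \eqref{small} and Le Cam's inequality, $(X_{iv})_v$ is within total variation distance $\lesssim1/n$ of a vector of independent Poisson variables. By \eqref{lead}, their means are $m_{uv}+O(n^{-1/2+2\eps})$. So this vector is within Hellinger distance $h=O(n^{-1/2+2\eps})$ of the one defining $q_{u\theta x}$, and
\[
|P_{z,Q}(\langle\theta,W_i\rangle\ge x)-q_{u\theta x}|\lesssim h\sqrt{q_{u\theta x}}+h^2+1/n.
\]
Also $(N_u-n_{a_u})q_{u\theta x}=o(\Delta_x)$. Hence the part of the count in (A4) that comes from the leader has mean $N_uq_{u\theta x}+o(\Delta_x)$. By \eqref{finner}, this part is within $\Delta_x$ of $N_uq_{u\theta x}$ except with negligible probability. In particular, taking $z=Z$ and $Q=\rho B$, (A4) holds w.h.p.

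Suppose an extra block has shift $\xi$ and size $s>n^{\phi(r)+10\eps}$, where $r=|\xi|$. For $x_0=\min(2r,1)$ we have
\[
\phi(r)=(x_0-r)_+^2+(1-x_0^2)/2.
\]
Choose net points with $|x-x_0|\le\eps$ and $\langle\theta,\xi\rangle\ge r-\eps$. By \eqref{mdp}, the expected contribution of this block to the count in (A4) is at least $n^{\eps-o(1)}\Delta_x$. By \eqref{finner}, its actual contribution exceeds $2\Delta_x$ except with negligible probability, and then (A4) fails.

We may therefore assume that every extra block has $|\xi|\le r_1$ and $s\le n^{\phi(|\xi|)+10\eps}$. Apply \eqref{occam} with just these restrictions. By \eqref{harm} and \eqref{dens}, what remains of \eqref{goal} is at most $(1+o(1))e^{\lambda^+}$, where
\begin{align*}
\lambda^+&=(1+o(1))\,\alpha(2L)^{k/2}\sum_u\prod_vg_{uv}\sigma_{uv}\int_{|\xi|\le r_1}\big(1+L\phi(|\xi|)+10\eps L\big)\,d\xi\\
&\le(1+C\eps)\lambda_n.\qedhere
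\end{align*}
\end{proof}

\section{Lower bound on the odds}\label{s:lower}

In this section, we show that blocks below the boundary $\phi$ contribute their full prior weight to $R(\alpha)$.

\begin{proposition}\label{lower}
For every small $\eps>0$, we have $R(\alpha)\ge(1-C\eps)e^{(1-C\eps)\lambda_n}$ w.h.p., where $C$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
Since $R(\alpha)\ge1$, only the tight case needs proof. Condition on $Z$, with typical community sizes. Call an extra block \emph{hidden} if its size and shift satisfy $s\le n^{\phi(|\xi|)-\eps}$. This forces $|\xi|<1$ and $s\le n^{1/2-\eps}$. By \eqref{dens}, the total weight
\[
\lambda^-=\alpha\sum_u\sum_s\frac1s\,p\big(\text{a block of size $s$ in community $u$ is hidden}\big)
\]
satisfies $(1-C\eps)\lambda_n\le\lambda^-=o(L)$.

Let $Q^\circ$ be the $k\times k$ matrix of entries between leaders. The ratio $p_z(A)/p_Z(A)$ is the mean of $P_{z,Q}(A)/P_{Z,Q^\circ}(A)$, when $Q^\circ$ is drawn from its posterior given $A$ and $z=Z$, and the other entries are drawn from the prior. In \eqref{harm}, keep only the terms with at most $L^2$ extra blocks, all hidden. This gives
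\begin{equation}\label{RF}
R(\alpha)\ge\Big(\sum_{j\le L^2}\frac{(\lambda^-)^j}{j!}\Big)\int F(A,Q^\circ)\,p_Z(dQ^\circ\mid A).
\end{equation}
The first factor is $(1-o(1))e^{\lambda^-}$. The function $F$ is the likelihood ratio, relative to $P_{Z,Q^\circ}$, of a mixture of models in which hidden blocks are planted at uniformly random locations.

Let $\mathcal B$ be the set of $Q^\circ$ whose entries are all within $L^2\sqrt\rho/n$ of those of $\rho B$. We will show that the mixture is within total variation distance $n^{-\eps/3}$ of $P_{Z,Q^\circ}$, uniformly in $Q^\circ\in\mathcal B$. Then we will deduce that the integral in \eqref{RF} is at least $1-2\eps$ w.h.p.

\emph{Step 1: Planting one block.} Fix the communities, sizes and rows of the hidden blocks. We may assume \eqref{small}. Plant the blocks one at a time. By the triangle inequality, it suffices to show that each planting changes the law of $A$ by at most $n^{-\eps/2+o(1)}$, given the locations of the earlier blocks.

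Let $P_0$ be the law before planting, and let $\E_0$ be its expectation. Call the vertices outside the earlier blocks \emph{free}. The new block $S$ is a uniform $s$-subset of the $N\ge cn$ free vertices of some community $u$. Let $\xi$ be its shift and $r=|\xi|$. There are $\lesssim n^{1-2\eps}$ pairs inside $S$ or between $S$ and the earlier blocks. Resetting their edge probabilities to those under $P_0$ changes the law by $\lesssim n^{-2\eps}$. After this change, the likelihood ratio given $S$ is
\[
\Lambda_S=\prod_{i\in S}\ell_i^S,\qquad\ell_i^S=\prod_{i'\text{ free},\ i'\notin S}\omega_{ii'},
\]
where $\omega_{ii'}$ is the ratio of the new to the old Bernoulli likelihood of $A_{ii'}$.

Let $\kappa=\min(2,1/r)\in(1,2]$, so that $\phi(r)=1-1/\kappa-(\kappa-1)r^2$. If the two edge probabilities are $q$ and $q^\circ$, then
\[
1\le\E_0\,\omega_{ii'}^\kappa=1+\frac{\kappa(\kappa-1)(q-q^\circ)^2}{2q^\circ(1-q^\circ)}+O\Big(\frac{|q-q^\circ|^3}{(q^\circ)^2}\Big).
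\]
Multiplying over $i'$, we see that any product of these moments at a vertex $i$ is at most $\mu=n^{\kappa(\kappa-1)r^2+o(1)}$, where we may take $\mu\ge1$. Put $\tau=n/s$. Since the block is hidden,
\[
y:=s\,\tau^{1-\kappa}\mu=\big(s\,n^{-\phi(r)}\big)^\kappa n^{o(1)}\le n^{-\eps+o(1)}.
\]

Let $\tilde\Lambda_S=\Lambda_S\one\{\ell_i^S\le\tau\text{ for all }i\in S\}$, and let $\tilde\Lambda$ be its average over $S$. This is a truncated version of the U-statistic. Markov's inequality under the planted law gives
\[
\E_0\tilde\Lambda\ge1-s\tau^{1-\kappa}\mu=1-y.
\]

For the second moment, take two sets $S,S'$ with $|S\cap S'|=J$. Then
\[
\tilde\Lambda_S\tilde\Lambda_{S'}\le\tau^{(2-\kappa)J}\prod_{i\in S\cap S'}(\ell_i^S)^{\kappa-1}\prod_{i\in S\setminus S'}\ell_i^S\ \Lambda_{S'}.
\]
The right side is a product over independent edges. A pair joining $S\cap S'$ to a free vertex outside $S\cup S'$ appears with power $\kappa$, and these pairs contribute at most $\mu^J$ to the expectation. A pair joining $S\setminus S'$ to $S'\setminus S$ appears with power $2$. There are at most $s^2$ such pairs, and each contributes at most $1+\chi$, where $\chi\lesssim1/n$. Every other pair appears with a power in $[0,1]$, and contributes at most $1$.

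For independent uniform $S$ and $S'$, the overlap $J$ is hypergeometric, so $\E x^J\le\exp(xs^2/N)$ for $x\ge1$. Therefore
\[
\E_0\tilde\Lambda^2\le\exp\big(s^2\tau^{2-\kappa}\mu/N+s^2\chi\big)\le\exp(Cy+s^2\chi)\le1+n^{-\eps+o(1)}.
\]
The full likelihood ratio is at least $\tilde\Lambda$. So the total variation distance is at most $\E_0|\tilde\Lambda-1|\le n^{-\eps/2+o(1)}$, as required.

\emph{Step 2: Averaging over $Q^\circ$.} For typical $e$, the posterior of $Q^\circ_{uv}$ is beta, with mean $e_{uv}/N_{uv}+O(n^{-2})$ and standard deviation $O(\sqrt\rho/n)$. So it gives probability $1-o(1)$ to $\mathcal B$.

Let $\Cc=\{Q^\circ\in\mathcal B,\ F(A,Q^\circ)<1-\eps\}$. By Step 1 and Markov's inequality, $p_Z(\Cc)\le p_Z(\mathcal B)\,n^{-\eps/3}/\eps$. The edge counts are binomial with variances of order $nd$, so $\P(e\mid Z)\le C(nd)^{-D/2}$. Hence
\begin{align*}
\E\big[p_Z(\Cc\mid A)\one\{\text{typical}\}\mid Z\big]
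&\stackrel{\text{(a)}}{=}\sum_{e\text{ typical}}\P(e\mid Z)\,\frac{p_Z(\Cc,e)}{p_Z(e)}\\
&\stackrel{\text{(b)}}{\le}C(nd)^{-D/2}\,p_Z(\Cc)\prod_{u\le v}\frac{N_{uv}}{g_{uv}}
\stackrel{\text{(c)}}{\le}\frac{CL^{2D}n^{-\eps/3}}{\eps},
\end{align*}
where (a) is \eqref{mean}, (b) uses \eqref{pe}, and (c) uses $p_Z(\mathcal B)\le C\prod_{u\le v}(g_{uv}L^2\sqrt\rho/n)$. The right side tends to $0$. Thus the integral in \eqref{RF} is at least $1-2\eps$ w.h.p.
\end{proof}

\section{A prior on the number of communities}\label{s:mfm}

Finally, we consider the alternative to the CRP used in \cite{McD,GBP}. Draw $K$ from a prior on $\{1,2,\dots\}$, draw weights from the $K$-dimensional $\mathrm{Dirichlet}(\gamma,\dots,\gamma)$ distribution with $\gamma>0$ fixed, and draw the labels i.i.d.\ from these weights. Write $K_{(t)}=K(K-1)\cdots(K-t+1)$. We assume that $K=k$ has positive prior probability, and that $\E K_{(t)}\le C^t$ for all $t$. Both hold for a truncated Poisson prior. The next result answers the question left open in \cite{JT}.

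\begin{corollary}
With this partition prior, under \eqref{ass}, $p(z=Z\mid A)\to1$ in probability.
\end{corollary}

\begin{proof}
By \cite{MH18}, the prior is
\[
p(z)=V_n(t)\prod_a\gamma^{(n_a)},\qquad V_n(t)=\E\big[K_{(t)}/(\gamma K)^{(n)}\big].
\]
Thus $V_n(t)\le C^t/(\gamma t)^{(n)}$ and $V_n(k)\ge c/(\gamma k)^{(n)}$. Also $\gamma^{(s)}\asymp(s-1)!\,s^\gamma$. It follows that \eqref{priorlow} holds, so by Proposition \ref{merge} we need only consider $z\preceq Z$.

For $t=k+j$ with $j\ge1$, Stirling's formula gives $V_n(t)/V_n(k)\le C^j(j/n)^{\gamma j}$. Hence there is a constant $\alpha_1$ such that
\[
\frac{p(z)}{p(Z)}\le\alpha_1^j\,\frac{\prod_a(n_a-1)!}{\prod_u(N_u-1)!}\ \prod_{c=1}^j\Big(\frac{js_c}{n}\Big)^\gamma.
\]
Without the last product, the right side is the prior ratio for the CRP with concentration $\alpha_1$. The last product is at most $1$, by the inequality of arithmetic and geometric means.

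Apply Proposition \ref{upper} with $\alpha=\alpha_1$ and $\eps=1/30$. The partitions with more than $L^2$ blocks or with a large extra block contribute $o_P(1)$ to the posterior odds against $Z$. For every other $z\ne Z$, the last product is at most $n^{-\gamma/3}$. These partitions contribute at most $n^{-\gamma/3}R(\alpha_1)$, which is $o_P(1)$ because $\lambda_n=o(\log n)$.
\end{proof}

\end{document}
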